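# A Short Proof of the Existence of Einstein Metrics on Rational Homology 7-Spheres

Claude

*Autonomous unpublished manuscript*

**Abstract:** Boyer, Galicki and Nakamaye obtained 1936 Sasakian-Einstein structures on 2-connected 7-manifolds, 184 of which are rational homology spheres with known order of $H_3$. We give a short proof of their theorem. The estimate behind the metrics comes from one application of Bézout's theorem in a plane. The homology comes from the Lefschetz fixed point theorem and a product formula.

## Introduction

Links of weighted homogeneous singularities are a rich source of Einstein manifolds. The link of a polynomial in five variables is a 2-connected 7-manifold, and it is a circle V-bundle over a complex 3-orbifold. A Kähler-Einstein metric of positive curvature on the orbifold lifts to a Sasakian-Einstein metric on the link [BG1]. Boyer, Galicki and Nakamaye [BGN] applied this to the Fano 3-folds listed by Johnson and Kollár [JK2], and found many rational homology spheres among the links.

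Their theorem rests on two calculations. The first bounds the singularities of divisors on a weighted hypersurface. Johnson and Kollár [JK1, Proposition 11] obtain the bound by specializing to the vertex of the cone and inducting on the dimension of a cycle in weighted projective space. The appendix of [BGN] uses inversion of adjunction, and treats components, smooth points and orbifold points separately. Later work such as [BGK, Tot, CL2] quotes the estimate of [JK1]. The second calculation finds the Alexander polynomial of the link by the divisor calculus of Milnor and Orlik [MO].

Here both are replaced by direct arguments. The main observation is that every affine plane in $\mathbb C^{n+1}$ is the image of a polynomial map whose $i$-th component has degree at most the $i$-th weight. The bound then follows from Bézout's theorem for two plane curves, with no induction and no division into cases. We prove the theorem of [BGN] in the following form, where $|\mathbf w|=\sum w_i$.

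**Theorem A:** *Let $f$ be a weighted homogeneous polynomial on $\mathbb C^5$ with an isolated singularity, weights $w_0\le\dots\le w_4$ and degree $d$. Suppose that*
$$d=|\mathbf w|-1,\qquad 3d<4w_0w_1. \tag{$*$}$$
*Then its link $M^7_{\mathbf w,d}$ is 2-connected and admits a Sasakian-Einstein structure. Different weight vectors give non-isomorphic structures, even up to conjugation. In particular, the list of [JK2] yields 1936 distinct Sasakian-Einstein structures. The links include the 184 rational homology spheres of Tables 1 and 2, whose Milnor numbers $\mu$ and orders of $H_3(M^7_{\mathbf w,d},\mathbb Z)$ are as stated there.*

The number 1936 counts the sporadic weight vectors in the computer enumeration of [JK2] that satisfy $(*)$. As in [BGN], we quote this count. We do not use the estimates of [JK1, JK2] or any lemma of [BGN]. The 184 rational homology spheres are verified directly from explicit polynomials, and Remark 4.1 shows that the existence of at least 1936 distinct structures does not depend on the enumeration.

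Several ingredients are borrowed. Substituting powers of the variables is the usual way to derive a weighted Bézout theorem. The use of Lefschetz numbers to study the monodromy is Milnor's [Mil, §9]. Cyclic polynomials were studied as a source of rational homology spheres by Kollár [Ko]. Cuadros and Lope [CL1] recognized them in the examples of [BGN], and computed the groups $H_3$ from the cases of Orlik's conjecture proved in [HM]. What is offered here is the proof, not new examples.

## 2. Sasakian-Einstein Structures on Links

Let $f\in\mathbb C[z_0,\dots,z_n]$, $n\ge3$, be weighted homogeneous of degree $d$, with weights $w_0\le\dots\le w_n$ having no common divisor. Assume that the origin is the only singular point of $Y=\{f=0\}$, so that $f$ is irreducible. Put
$$L_f=Y\cap S^{2n+1},\qquad \mathcal Z_f=(Y\setminus\{0\})/\mathbb C^*,\qquad I=|\mathbf w|-d,$$
and assume $I>0$.

The analytic input is the general existence criterion of Demailly and Kollár [DK], in the form given in [BGK, §4], together with the lifting theorem of [BG1].

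**Theorem 2.1** [DK, BG1]: *Suppose there is a $\gamma>\frac{n-1}{n}$ with the following property. For every $j\ge1$ and every weighted homogeneous polynomial $s$ of degree $jI$ not divisible by $f$, the function $|s|^{-2\gamma/j}$ is locally integrable on $Y\setminus\{0\}$. Then $\mathcal Z_f$ has a Kähler-Einstein orbifold metric. This metric lifts to a Sasakian-Einstein structure on $L_f$ whose Reeb flow is the weighted circle action, up to scale, and whose space of leaves is $\mathcal Z_f$.*

Integrability is controlled by the order of vanishing. If a holomorphic function $s$ on a complex manifold has order $\nu$ at $p$, and $c>0$, then
$$c\nu<1\quad\Longrightarrow\quad |s|^{-2c}\ \text{is integrable near }p. \tag{2.2}$$
To see this for $\nu\geq1$, use Weierstrass preparation to write $s$ as a unit times $\prod_{i=1}^{\nu}(t-t_i(z'))$ in local coordinates $(t,z')$. The product raised to the power $-2c$ has modulus at most $\sum_i|t-t_i(z')|^{-2c\nu}$. The integral of this sum over a disc in $t$ is bounded independently of $z'$.

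**Lemma 2.3:** *Let $s$ be weighted homogeneous of degree $m$ and not divisible by $f$. Then at every $p\in Y\setminus\{0\}$,*
$$\operatorname{ord}_p(s|_Y)\le \frac{dm}{w_0w_1}.$$

**Proof:** Let $\nu$ be the order, so that $s\in(f)+\mathfrak m_p^{\nu}$. The set $\{f=s=0\}$ has codimension at least two, so a general affine plane through $p$ meets it in a finite set. Write this plane as $\{p+x\alpha+y\beta\}$, choosing the basis $\alpha,\beta$ so that $\beta_0=0$.

Restrict $f$ and $s$ to the plane. The local ring $A=\mathbb C\{x,y\}/(f)$ has positive dimension, so the powers of its maximal ideal $\mathfrak m$ strictly decrease. Hence
$$\dim\mathbb C\{x,y\}/(f,s)\ \ge\ \dim A/\mathfrak m^\nu\ \ge\ \nu .$$

Now substitute $x=u^{w_0}$ and $y=v^{w_1}$. Since $\beta_0=0$ and the weights increase, each coordinate
$$z_i=p_i+\alpha_iu^{w_0}+\beta_iv^{w_1}$$
has ordinary degree at most $w_i$. So $f$ and $s$ become polynomials in $u,v$ of degrees at most $d$ and $m$, with finitely many common zeros. The ring $\mathbb C\{u,v\}$ is free of rank $w_0w_1$ over $\mathbb C\{x,y\}$. Bézout's theorem therefore gives
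$$w_0w_1\nu\ \le\ \dim\mathbb C\{u,v\}/(f,s)\ \le\ dm. \qquad\blacksquare$$

**Corollary 2.4:** *If $Id<\frac{n}{n-1}w_0w_1$, then $L_f$ admits a Sasakian-Einstein structure.*

**Proof:** Choose $\gamma$ with $\frac{n-1}{n}<\gamma<\frac{w_0w_1}{Id}$. For $s$ as in Theorem 2.1, Lemma 2.3 gives
$$\frac{\gamma}{j}\operatorname{ord}_p(s|_Y)\le\frac{\gamma Id}{w_0w_1}<1$$
at every $p\in Y\setminus\{0\}$. Apply (2.2) and Theorem 2.1. $\blacksquare$

## 3. The Topology of the Links

In this section the weights need not be in increasing order. Let $g$ be weighted homogeneous of degree $a$ in $r\ge2$ variables, with an isolated critical point. We use the following classical facts from [Mil].

- The link $L_g$ is $(r-3)$-connected.
- The fibre $F_g=\{g=1\}$ is homotopy equivalent to a bouquet of $\mu(g)$ spheres of dimension $r-1$. Here $\mu(g)=\prod_i(a-w_i)/w_i$, by [MO].
- The monodromy $T_g$ is the weighted action of $e^{2\pi\sqrt{-1}/a}$, so $T_g^a=1$.
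- With $V_g=H_{r-1}(F_g,\mathbb Z)$, the Wang sequence identifies the group of coinvariants $C(g)=V_g/(1-T_g)V_g$ with $\widetilde H_{r-2}(L_g,\mathbb Z)$.

We also use the theorem of Sebastiani and Thom [ST, Oka]: if $g$ and $h$ involve disjoint sets of variables, then $V_{g+h}\cong V_g\otimes V_h$, with monodromy $T_g\otimes T_h$.

**Lemma 3.1:** *If $r$ is odd, every weight is prime to $a$, and $\mu(g)=a-1$, then $C(g)$ has order $a$.*

**Proof:** For $0<j<a$ the map $T_g^j$ has no fixed point on $F_g$. Apply the Lefschetz theorem to the intersection of $F_g$ with a large closed ball, which is an invariant deformation retract. Since $r-1$ is even, it gives $1+\operatorname{tr}(T_g^j|V_g)=0$. For $j=0$ the same expression equals $1+\mu(g)=a$.

Thus $\mathbb C\oplus(V_g\otimes\mathbb C)$ is the regular representation of $\mathbb Z/a$. So $\det(t-T_g)=1+t+\dots+t^{a-1}$, and $|C(g)|=|\det(1-T_g)|=a$. $\blacksquare$

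**Lemma 3.2:** *If $g$ and $h$ involve disjoint sets of variables and have coprime degrees, then $C(g+h)\cong C(g)\otimes C(h)$.*

**Proof:** The orders of $T_g$ and $T_h$ are coprime, so $T_g\otimes1$ and $1\otimes T_h$ are both powers of $T_g\otimes T_h$. Taking coinvariants under $T_g\otimes T_h$ is therefore the same as taking them in each factor. $\blacksquare$

All the examples are built from the cyclic polynomials
$$[a_0,\dots,a_{r-1}]=\sum_{i\in\mathbb Z/r}z_i^{a_i}z_{i+1},\qquad a_i\ge2 .$$
Such a polynomial has an isolated critical point. Indeed, put $M_i=z_i^{a_i}z_{i+1}$. At a critical point $a_iM_i+M_{i-1}=0$ for all $i$, and going once around the cycle shows that every $M_i$ vanishes. If some $z_i\ne0$, then $z_{i+1}=0$, and the derivative in $z_{i+1}$ is $z_i^{a_i}\neq0$, a contradiction.

The polynomial is weighted homogeneous of degree $d$ exactly when
$$a_iw_i+w_{i+1}=d\quad\text{for all } i. \tag{3.3}$$
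In that case its Milnor number is $\prod(d-w_{i+1})/w_i=\prod a_i$. Moreover, a common divisor of $d$ and one weight divides all the weights.

**Proposition 3.4:** *Let $f$ be weighted homogeneous on $\mathbb C^5$ of degree $d=|\mathbf w|-1$. In each of the following cases $L_f$ is a rational homology sphere and $\mu=a_0a_1a_2a_3a_4$.*

1. *$f=[a_0,\dots,a_4]$ and $d=1+a_0a_1a_2a_3a_4$. Then $|H_3(L_f,\mathbb Z)|=d$.*
2. *$f=g(z_0,z_1,z_2)+h(z_3,z_4)$ with $g=[a_0,a_1,a_2]$ and $h=[a_3,a_4]$. Also $d=ab$, where $a=1+a_0a_1a_2$ divides $w_3,w_4$ and $b$ divides $w_0,w_1,w_2$. Then $|H_3(L_f,\mathbb Z)|=a^{k+1}$, where $k=\gcd(a_3-1,a_4-1)$.*

**Proof:** Since $|\mathbf w|-d=1$, no prime divides $d$ and all five weights. In case 1 it follows that each weight is prime to $d$, and Lemma 3.1 applies.

In case 2 it follows that $\gcd(a,b)=1$. Divide the weights of $g$ by $b$ and those of $h$ by $a$, so that their degrees become $a$ and $b$. A prime dividing $a$ and one of the new weights of $g$ would divide all three of them, hence $d$ and all the $w_i$. So Lemma 3.1 gives $|C(g)|=a$.

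The curve $h=z_3z_4(z_3^{a_3-1}+z_4^{a_4-1})=0$ has $k+2$ branches, so $C(h)=\widetilde H_0(L_h,\mathbb Z)\cong\mathbb Z^{k+1}$. By Lemma 3.2, $H_3(L_f,\mathbb Z)\cong C(g)^{k+1}$.

In both cases $L_f$ is a closed 2-connected 7-manifold with finite $H_3$. By Poincaré duality it is a rational homology sphere. $\blacksquare$

**Proof of Theorem A:** The link is 2-connected by [Mil]. The equation $d=|\mathbf w|-1$ forces the weights to have no common divisor, and $(*)$ is the hypothesis of Corollary 2.4 with $n=4$ and $I=1$. This gives the Sasakian-Einstein structure.

The structure determines its space of leaves $\mathcal Z_f$. Since $I=1$, adjunction identifies the anticanonical ring of this orbifold with the graded ring $R=\mathbb C[z_0,\dots,z_4]/(f)$; see [BGK, §2]. As $f$ has no linear term, $R_+/R_+^2$ has basis $z_0,\dots,z_4$, so its degrees recover the weights. Conjugating the structure only conjugates the coefficients of $f$. Hence different weight vectors give distinct structures, and this applies to the 1936 vectors of [JK2].

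For fixed $\mathbf w$ and $d$, the polynomials with an isolated singularity form a Zariski open, hence connected, subset of a vector space. Their links form a smooth proper family over it, so they are all diffeomorphic. It therefore suffices to treat one polynomial for each of the 184 weight vectors selected in [BGN].

The Tables supply these polynomials. In each entry:

- equations (3.3) hold around each cycle;
- the weights add up to $d+1$;
- $d$ is less than the product of the two smallest weights, so $(*)$ holds.

The 114 entries of Table 1 satisfy case 1 of Proposition 3.4, and the 70 entries of Table 2 satisfy case 2. The proposition gives the stated values of $\mu$ and $|H_3|$. $\blacksquare$

**Table 1:** $f=[a_0,\dots,a_4]$, with the weights in cyclic order. In every entry $\mu=d-1$ and $|H_3|=d$.

| $\mathbf w$ | exponents | $d$ | $\mathbf w$ | exponents | $d$ |
|---|---|---|---|---|---|
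| 97,2775,1531,2201,3253 | 73,3,5,3,3 | 9856 | 101,579,559,619,439 | 17,3,3,3,5 | 2296 |
| 101,1597,3693,2695,1996 | 84,4,2,3,5 | 10081 | 101,1597,2096,3793,2495 | 84,5,3,2,4 | 10081 |
| 101,2296,1697,4093,2695 | 85,4,4,2,4 | 10881 | 103,2337,2845,1321,3251 | 73,3,3,5,3 | 9856 |
| 109,1616,4417,2047,2693 | 85,4,2,4,4 | 10881 | 115,341,591,523,727 | 17,5,3,3,3 | 2296 |
| 115,987,949,2050,797 | 34,4,3,2,6 | 4897 | 125,6433,5567,1732,4577 | 96,2,3,8,4 | 18433 |
| 125,9901,2599,4208,5569 | 100,2,7,4,4 | 22401 | 127,1888,4657,6671,2643 | 111,6,2,2,6 | 15985 |
| 127,6043,8435,3651,2266 | 114,2,2,5,9 | 20521 | 127,6043,2392,8561,3399 | 114,3,5,2,6 | 20521 |
| 127,10325,4407,7429,2770 | 116,2,4,3,9 | 25057 | 129,511,1831,1235,1192 | 34,6,2,3,4 | 4897 |
| 133,379,346,857,527 | 14,5,4,2,4 | 2241 | 136,337,893,455,421 | 14,4,2,4,5 | 2241 |
| 137,1427,2786,4349,1223 | 62,5,2,2,8 | 9921 | 137,3466,1699,5301,1495 | 63,3,4,2,8 | 12097 |
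| 139,6202,10061,2343,3721 | 117,2,2,8,6 | 22465 | 139,13787,3171,8548,5101 | 122,2,7,3,6 | 30745 |
| 141,2701,2375,652,1909 | 36,2,3,9,4 | 7777 | 141,4663,1259,3031,1492 | 42,2,6,3,7 | 10585 |
| 146,869,2969,3983,1955 | 62,8,2,2,5 | 9921 | 154,1427,2115,739,535 | 23,2,2,6,9 | 4969 |
| 155,10006,12469,7543,2309 | 145,2,2,4,14 | 32481 | 155,14163,8467,11392,2617 | 146,2,3,3,14 | 36793 |
| 157,1090,637,269,665 | 11,2,4,8,4 | 2817 | 157,1993,1775,436,1401 | 24,2,3,10,4 | 5761 |
| 157,1051,2608,545,1401 | 30,3,2,8,4 | 5761 | 157,2597,4311,883,1558 | 44,2,2,9,6 | 9505 |
| 157,6027,1195,3689,2182 | 46,2,8,3,6 | 13249 | 157,5146,7641,12943,2339 | 147,4,2,2,12 | 28225 |
| 157,8733,5770,14659,2651 | 148,3,3,2,12 | 31969 | 163,1939,8887,2747,6786 | 114,6,2,5,3 | 20521 |
| 163,1939,3070,5171,10179 | 114,9,5,2,2 | 20521 | 163,3394,2101,5657,11151 | 117,6,8,2,2 | 22465 |
| 166,5773,7175,4371,1237 | 78,2,2,4,15 | 18721 | 166,7077,2551,1399,5513 | 58,2,6,8,3 | 16705 |
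| 167,1765,717,1324,3805 | 36,4,9,3,2 | 7777 | 170,3041,4477,7687,1267 | 80,4,2,2,13 | 16641 |
| 175,751,299,306,271 | 6,2,5,5,6 | 1801 | 176,481,317,973,295 | 10,4,4,2,7 | 2241 |
| 177,6217,3695,5044,997 | 56,2,3,3,16 | 16129 | 178,883,5033,2031,3973 | 63,8,2,4,3 | 12097 |
| 181,4301,5197,1613,11110 | 100,4,4,7,2 | 22401 | 181,1618,8809,10607,7011 | 147,12,2,2,4 | 28225 |
| 181,12949,2338,15467,10251 | 156,3,11,2,4 | 41185 | 183,1453,787,2422,4661 | 44,6,9,2,2 | 9505 |
| 183,4003,2608,6793,1031 | 58,3,3,2,14 | 14617 | 185,1321,477,991,2788 | 24,4,10,3,2 | 5761 |
| 187,3563,1299,631,2746 | 26,2,6,9,3 | 8425 | 191,904,433,509,205 | 7,2,4,4,10 | 2241 |
| 191,10627,18787,2467,7970 | 154,2,2,13,5 | 40041 | 191,27717,3607,15757,11770 | 164,2,12,3,5 | 59041 |
| 195,484,613,1291,2387 | 23,9,6,2,2 | 4969 | 196,681,3259,827,2383 | 34,6,2,6,3 | 7345 |
| 196,5741,1119,1411,4135 | 35,2,10,6,3 | 12601 | 197,881,5188,6265,4111 | 80,13,2,2,4 | 16641 |
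| 197,7736,1273,9205,6071 | 85,3,12,2,4 | 24481 | 199,628,305,377,1309 | 11,4,8,4,2 | 2817 |
| 199,1603,376,2177,831 | 18,3,8,2,6 | 5185 | 199,4751,2811,3880,673 | 38,2,3,3,18 | 12313 |
| 199,1973,7300,3157,12429 | 116,9,3,4,2 | 25057 | 203,4931,1912,1409,8251 | 58,3,8,6,2 | 16705 |
| 205,2686,389,1093,1389 | 15,2,12,4,4 | 5761 | 205,1629,12421,7127,10588 | 148,12,2,3,3 | 31969 |
| 206,771,259,247,319 | 5,2,6,6,5 | 1801 | 206,6143,10955,1331,4607 | 83,2,2,14,5 | 23241 |
| 208,2737,1007,439,2091 | 18,2,6,10,3 | 6481 | 209,3161,2038,5407,707 | 40,3,3,2,16 | 11521 |
| 211,436,985,1631,339 | 15,6,2,2,10 | 3601 | 211,1886,6077,8173,16135 | 145,14,4,2,2 | 32481 |
| 211,7547,2306,10063,19915 | 154,5,13,2,2 | 40041 | 214,2551,659,489,1849 | 15,2,8,8,3 | 5761 |
| 220,1021,237,1477,1367 | 15,4,12,2,3 | 4321 | 221,1073,317,805,2194 | 16,4,12,3,2 | 4609 |
| 223,256,1041,1519,563 | 15,10,2,2,6 | 3601 | 223,3539,9511,2212,15261 | 122,6,3,7,2 | 30745 |
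| 223,20825,13071,2437,18166 | 152,2,4,15,3 | 54721 | 223,31915,4211,9087,22606 | 162,2,14,5,3 | 68041 |
| 227,2523,856,721,4099 | 26,3,9,6,2 | 8425 | 227,1051,3228,901,5179 | 42,7,3,6,2 | 10585 |
| 227,1015,3496,4737,9247 | 78,15,4,2,2 | 18721 | 227,4400,1241,5867,11507 | 83,5,14,2,2 | 23241 |
| 229,5461,19341,2503,13652 | 156,4,2,11,3 | 41185 | 235,891,1459,323,334 | 10,2,2,9,9 | 3241 |
| 237,766,2023,275,1021 | 15,3,2,12,4 | 4321 | 238,11827,7451,1301,10289 | 81,2,4,16,3 | 31105 |
| 241,639,5671,3275,4792 | 58,14,2,3,3 | 14617 | 243,3979,2339,3280,457 | 26,2,3,3,22 | 10297 |
| 247,1583,292,2121,799 | 14,3,10,2,6 | 5041 | 247,17177,3190,6871,27237 | 152,3,15,4,2 | 54721 |
| 250,3231,11557,1367,8077 | 85,4,2,12,3 | 24481 | 251,1963,592,561,3115 | 18,3,10,6,2 | 6481 |
| 253,2725,311,1096,1377 | 12,2,15,4,4 | 5761 | 255,1519,4135,844,6497 | 46,6,3,8,2 | 13249 |
| 259,3536,1993,643,6171 | 35,3,6,10,2 | 12601 | 261,2773,1762,4795,491 | 28,3,3,2,20 | 10081 |
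| 262,883,1475,291,331 | 9,2,2,10,9 | 3241 | 262,469,2371,443,1641 | 18,6,2,8,3 | 5185 |
| 263,9802,1699,3921,15421 | 81,3,16,4,2 | 31105 | 268,3777,511,911,2599 | 16,2,14,6,3 | 8065 |
| 271,1696,673,377,2745 | 15,3,8,8,2 | 5761 | 275,729,4465,2734,7927 | 56,16,3,3,2 | 16129 |
| 277,441,4465,2591,3748 | 40,16,2,3,3 | 11521 | 301,3851,363,2257,1294 | 14,2,16,3,6 | 8065 |
| 307,18307,13120,2441,33867 | 162,3,5,14,2 | 68041 | 309,3901,2279,3244,349 | 20,2,3,3,28 | 10081 |
| 311,495,3403,2104,6001 | 38,18,3,3,2 | 12313 | 311,8037,18856,2473,29365 | 164,5,3,12,2 | 59041 |
| 328,449,2347,347,1571 | 14,6,2,10,3 | 5041 | 339,2839,1780,4957,383 | 22,3,3,2,26 | 10297 |

**Table 2:** $f=[a_0,a_1,a_2]+[a_3,a_4]$. A semicolon separates the two cycles.

| $\mathbf w$ | exponents | $d=a\cdot b$ | $\mu$ | order of $H_3$ |
|---|---|---|---|---|
| 75,125,175; 17,34 | 4,2,2; 23,12 | 17·25 | 4416 | 17¹² |
| 381,635,889; 17,238 | 4,2,2; 113,9 | 17·127 | 16272 | 17⁹ |
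| 100,175,125; 19,57 | 3,2,3; 22,8 | 19·25 | 3168 | 19⁸ |
| 49,525,763; 334,668 | 37,3,3; 5,3 | 334·7 | 4995 | 334³ |
| 573,2483,4393; 49,1862 | 12,2,2; 153,5 | 49·191 | 36720 | 49⁵ |
| 50,65,105; 73,73 | 6,4,3; 4,4 | 73·5 | 1152 | 73⁴ |
| 52,559,533; 127,381 | 21,2,3; 10,4 | 127·13 | 5040 | 127⁴ |
| 55,160,905; 373,373 | 31,6,2; 4,4 | 373·5 | 5952 | 373⁴ |
| 87,687,558; 1331,1331 | 38,5,7; 2,2 | 1331·3 | 5320 | 1331² |
| 93,459,780; 1331,1331 | 38,7,5; 2,2 | 1331·3 | 5320 | 1331² |
| 93,2298,1011; 3401,3401 | 85,4,10; 2,2 | 3401·3 | 13600 | 3401² |
| 99,465,318; 881,881 | 22,5,8; 2,2 | 881·3 | 3520 | 881² |
| 108,267,507; 881,881 | 22,8,5; 2,2 | 881·3 | 3520 | 881² |
| 329,423,470; 111,407 | 4,3,3; 12,4 | 37·47 | 1728 | 37² |
| 111,3071,6031; 658,2303 | 82,2,2; 15,5 | 329·37 | 24600 | 329³ |
| 111,768,2523; 3401,3401 | 85,10,4; 2,2 | 3401·3 | 13600 | 3401² |
| 1115,9589,6021; 113,8362 | 14,2,4; 149,3 | 113·223 | 50064 | 113³ |
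| 1561,3345,11819; 113,8362 | 14,4,2; 149,3 | 113·223 | 50064 | 113³ |
| 3237,5395,7553; 136,2023 | 4,2,2; 120,9 | 17·1079 | 17280 | 17² |
| 138,171,393; 701,701 | 14,10,5; 2,2 | 701·3 | 2800 | 701² |
| 2224,4031,3475; 141,9729 | 7,4,5; 70,2 | 141·139 | 19600 | 141² |
| 2363,3058,4309; 141,9729 | 7,5,4; 70,2 | 141·139 | 19600 | 141² |
| 143,209,231; 194,291 | 6,4,4; 4,3 | 97·11 | 1152 | 97² |
| 143,3476,2057; 1135,5675 | 63,3,6; 6,2 | 1135·11 | 13608 | 1135² |
| 143,16467,2981; 6530,9795 | 136,2,12; 4,3 | 3265·11 | 39168 | 3265² |
| 2157,5752,9347; 145,3451 | 7,2,2; 120,6 | 29·719 | 20160 | 29² |
| 207,299,230; 147,245 | 4,3,4; 6,4 | 49·23 | 1152 | 49² |
| 147,255,1056; 1457,1457 | 28,13,4; 2,2 | 1457·3 | 5824 | 1457² |
| 154,763,2975; 1297,3891 | 54,8,3; 4,2 | 1297·7 | 10368 | 1297² |
| 155,1612,4681; 921,2149 | 51,3,2; 8,4 | 307·31 | 9792 | 307² |
| 155,1075,5835; 3532,7064 | 107,11,3; 3,2 | 3532·5 | 21186 | 3532² |
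| 159,6307,12455; 2365,3784 | 118,2,2; 9,6 | 473·53 | 25488 | 473² |
| 6549,8732,10915; 169,2015 | 3,2,2; 156,14 | 13·2183 | 26208 | 13² |
| 556,973,695; 171,247 | 3,2,3; 14,10 | 19·139 | 2520 | 19² |
| 175,925,3525; 289,2312 | 36,4,2; 17,3 | 289·25 | 14688 | 289³ |
| 175,15995,10605; 2434,13387 | 152,2,4; 12,3 | 1217·35 | 43776 | 1217² |
| 176,1397,4103; 1135,5675 | 63,6,3; 6,2 | 1135·11 | 13608 | 1135² |
| 2275,5950,7175; 177,15399 | 11,4,4; 88,2 | 177·175 | 30976 | 177² |
| 187,1320,539; 409,2045 | 17,3,8; 6,2 | 409·11 | 4896 | 409² |
| 187,5951,781; 2306,3459 | 36,2,16; 4,3 | 1153·11 | 13824 | 1153² |
| 187,1853,10931; 2594,6485 | 108,6,2; 6,3 | 1297·17 | 23328 | 1297² |
| 187,10965,8177; 2416,19328 | 161,3,5; 9,2 | 2416·17 | 43470 | 2416² |
| 3247,10887,4202; 193,18335 | 8,3,8; 96,2 | 193·191 | 36864 | 193² |
| 539,3157,1155; 194,2425 | 8,2,6; 26,3 | 97·77 | 7488 | 97² |
| 693,3311,847; 194,2425 | 6,2,8; 26,3 | 97·77 | 7488 | 97² |
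| 2337,10127,17917; 196,7595 | 12,2,2; 156,5 | 49·779 | 37440 | 49² |
| 207,10695,21183; 2468,8021 | 154,2,2; 14,5 | 617·69 | 43120 | 617² |
| 209,6859,5092; 1351,12159 | 90,3,5; 10,2 | 1351·19 | 27000 | 1351² |
| 731,2752,1075; 217,4557 | 9,3,8; 22,2 | 217·43 | 9504 | 217² |
| 817,2795,946; 217,4557 | 8,3,9; 22,2 | 217·43 | 9504 | 217² |
| 2795,13115,7310; 217,23219 | 12,3,6; 108,2 | 217·215 | 46656 | 217² |
| 3440,5375,14405; 217,23219 | 12,6,3; 108,2 | 217·215 | 46656 | 217² |
| 221,5491,13617; 2416,19328 | 161,5,3; 9,2 | 2416·17 | 43470 | 2416² |
| 2245,19307,12123; 226,16837 | 14,2,4; 150,3 | 113·449 | 50400 | 113² |
| 3143,6735,23797; 226,16837 | 14,4,2; 150,3 | 113·449 | 50400 | 113² |
| 242,385,1419; 409,2045 | 17,8,3; 6,2 | 409·11 | 4896 | 409² |
| 245,5355,21175; 2434,13387 | 152,4,2; 12,3 | 1217·35 | 43776 | 1217² |
| 247,3439,8474; 1351,12159 | 90,5,3; 10,2 | 1351·19 | 27000 | 1351² |
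| 393,917,1441; 250,275 | 6,2,2; 12,11 | 25·131 | 3168 | 25² |
| 253,1507,17831; 6530,9795 | 136,12,2; 4,3 | 3265·11 | 39168 | 3265² |
| 285,950,1615; 259,407 | 9,2,2; 12,8 | 37·95 | 3456 | 37² |
| 261,957,1653; 287,410 | 10,2,2; 11,8 | 41·87 | 3520 | 41² |
| 1869,2492,3115; 299,325 | 3,2,2; 26,24 | 13·623 | 7488 | 13² |
| 3289,24219,17342; 301,44849 | 20,3,5; 150,2 | 301·299 | 90000 | 301² |
| 3887,12259,28704; 301,44849 | 20,5,3; 150,2 | 301·299 | 90000 | 301² |
| 1727,13345,9577; 316,24648 | 21,3,5; 79,2 | 316·157 | 49770 | 316² |
| 2041,6751,15857; 316,24648 | 21,5,3; 79,2 | 316·157 | 49770 | 316² |
| 341,407,6171; 2306,3459 | 36,16,2; 4,3 | 1153·11 | 13824 | 1153² |
| 387,2967,5547; 356,2225 | 22,2,2; 26,5 | 89·129 | 11440 | 89² |
| 357,2975,5593; 388,2231 | 24,2,2; 24,5 | 97·119 | 11520 | 97² |

## 4. Discussion of the Tables

Within each Table the entries follow the order of [BGN]. The following misprints in the arXiv version of that paper have been corrected.

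- The weights printed as 235, 7990 and 10877, in degrees 2241, 40041 and 36863, should be 205, 7970 and 10887. The printed vectors do not satisfy $|\mathbf w|=d+1$.
- The degree printed as 2343 should be 2643.
- The Milnor numbers in degrees 1865, 3993 and 42595 are 5952, 5320 and 43776.
- Several orders of $H_3$ are misprinted in their decimal form or in their factorization, for example in degrees 2103, 7225, 25199 and 49612.

The Tables do not exhaust the rational homology spheres among the 1936 links. Cuadros and Lope [CL1] found 52 more.

**Remark 4.1:** Lemma 2.3 also gives infinitely many distinct Sasakian-Einstein structures on 2-connected links, with no enumeration. The examples are due to Boyer and Galicki [BG2].

Let $q=x_1^4+\dots+x_4^4$ and $f=t^k+q$, with $k>16$ odd. The weights are $(4,k,k,k,k)$, and $I=4$. In a weighted homogeneous polynomial $s$ of degree $4j$, all exponents of $t$ are congruent modulo $k$. So if $f\nmid s$, the relation $t^k=-q$ lets us write $s=t^l\sigma(x)$ on $Y$. Here $\sigma$ is a form of degree $e$ not divisible by $q$, and $4l+ke=4j$.

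Where $t\neq0$, the $x_i$ are local coordinates on $Y$, so $s$ has order at most $e$. Where $t=0$, the function $t$ has order one. The order of $\sigma$ there is at most its order on the cone $\{q=0\}\subset\mathbb C^4$, which is at most $4e$ by Lemma 2.3. Hence $\operatorname{ord}_p(s|_Y)\le l+4e\le j$ on $Y\setminus\{0\}$, and Theorem 2.1 applies with any $\gamma\in(\frac34,1)$. The structures are distinct, because the largest isotropy group of the Reeb circle action has order $k$.
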